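# Exact Recovery for High-dimensional Linear Models under Arbitrary Designs

Claude

*Autonomous unpublished manuscript*

**Abstract** We ask whether correlation among the columns of a design matrix can make it easier to recover all regression coefficients at once. For Gaussian errors and independent, finitely supported priors, we prove that it cannot. Under any design, the probability of exact recovery is at most the product of the success probabilities of $p$ oracles, each of which knows all coefficients but one. Orthogonal designs attain the bound. The same comparison holds for the Laplace transform of the number of errors, so the classical lower bound on the expected Hamming loss also holds with high probability. For vectors with exactly $s$ nonzero entries, we obtain a strong converse at the sharp signal strength $\sqrt{2\log(p-s)}+\sqrt{2\log s}$. It assumes only that the columns are normalized, and it has the correct exponent near the threshold. Further applications concern multiple testing, integer least squares and simultaneous confidence intervals. The results extend to grouped and nonlinear additive components.

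## 1 Introduction

The limits of variable selection in linear models have been studied under two criteria. The first is the expected number of misclassified variables, or Hamming risk. Genovese et al. (2012), Ji and Jin (2012), Jin et al. (2014), and Ndaoud and Tsybakov (2020) derived lower bounds and phase diagrams for this risk. The basic lower bound applies to every design with normalized columns, because the risk is a sum of $p$ terms that can be bounded one at a time.

The second criterion is the probability of selecting exactly the right model. Sharp thresholds are known in sequence models (Butucea et al. 2018, Gao and Stoev 2020). For regression, necessary conditions were obtained by Wainwright (2009), Fletcher et al. (2009), Aeron et al. (2010), and Scarlett and Cevher (2017). These results assume a particular random design or do not identify the sharp constant. A large Hamming risk does not imply a small probability of exact recovery, since errors may occur rarely and in large clusters. To our knowledge, it has remained open whether some correlated design permits exact recovery below the threshold of the orthogonal design.

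In this paper, we answer this question for the model
$$Y=\mathbf X\beta+\epsilon,\qquad \epsilon\sim N_n(0,\sigma^2I), \tag{1}$$
where $\mathbf X=[X_1,\dots,X_p]$ is an arbitrary fixed $n\times p$ matrix and $\sigma>0$ is known. Suppose the coefficients are independent and take finitely many values. Let $e_j$ be the smallest probability of misidentifying $\beta_j$ when all other coefficients are known. We show in Section 2 that every estimator satisfies
$$P(\widehat\beta=\beta)\le\prod_{j=1}^p(1-e_j). \tag{2}$$
No condition is placed on $n$, $p$, or the rank, coherence or eigenvalues of $\mathbf X$.

Inequality (2) does not come from a comparison with the event that all $p$ oracles succeed. That event can be much more likely than the product. For instance, when each oracle succeeds on a symmetric interval for $X_j^T\epsilon$, the inequality of Šidák (1967) makes the product a *lower* bound for its probability. Correlation does cause the oracle errors to cluster, but it also creates alternatives that differ from $\beta$ in several coordinates and are hard to exclude. Our result says that the second effect always outweighs the first.

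The optimal recovery probability is the expectation of a maximum of lognormal variables. We replace the maximum by a smooth one and interpolate between two Gaussian vectors, as in Chatterjee (2005) and Chernozhukov et al. (2013). The usual comparison theorems do not give the sign of the derivative, because orthogonalizing a design increases some distances between candidate means and decreases others. We obtain the sign by exchanging coordinates between two copies of the parameter, a form of the duplication device of Ginibre (1970). With unit weights, the expectation is the Wills functional (Vitale 1996), and our inequality says that it is submultiplicative under Minkowski addition. Mourtada (2023) studies comparison and additivity properties of this functional, and we make no priority claim for that special case.

Section 3 applies the inequality to support recovery, multiple testing, integer least squares and simultaneous intervals. Section 4 treats additive models and Rényi orders. All proofs are in the Appendix.

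We use the following notation. The standard normal density and distribution function are $\phi$ and $\Phi$, with $\bar\Phi=1-\Phi$, and $\phi_n$ is the standard normal density on $\mathbb R^n$. We write $\|\cdot\|$ for the Euclidean norm, $|A|$ for the cardinality of $A$, and $[p]=\{1,\dots,p\}$. Estimators may be randomized, and empty products equal one.

## 2 Main Theory

### 2.1 The oracle bound

We first recall the lower bound for the Hamming risk.

ASSUMPTION 2.1. *The variables $\beta_1,\dots,\beta_p$ and $\epsilon$ are independent, and $\beta_j$ has probability mass function $\pi_j$ on a finite set $A_j\subset\mathbb R$.*

An oracle that knows $\beta_k$ for all $k\ne j$ observes $X_j\beta_j+\epsilon$. This is equivalent to observing one $N(\kappa_j\beta_j,1)$ variable, where $\kappa_j=\|X_j\|/\sigma$. For $w:A_j\to[0,\infty)$, define
$$\Gamma_j(w)=\int_{\mathbb R}\max_{b\in A_j}w(b)\,\phi(x-\kappa_jb)\,dx .$$
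Suppose that misidentifying $\beta_j$ costs $v(\beta_j)\ge0$. Maximizing the integrand pointwise shows that the Bayes risk of the oracle is
$$e_j(v)=\sum_{b\in A_j}v(b)\pi_j(b)-\Gamma_j(v\pi_j).$$
Write $e_j=e_j(1)$ and $\mu=\sum_je_j$. For an estimator $\widehat\beta$, let $I_j=\mathbf 1\{\widehat\beta_j\ne\beta_j\}$ and $H=\sum_jI_j$. The oracle has more information than $\widehat\beta_j$, so
$$\mathbb EH\ge\mu. \tag{3}$$
This is the argument behind Assouad's lemma. It does not by itself prevent $P(H=0)$ from being close to one when $\mu$ is large.

### 2.2 Product inequalities

Let $A=A_1\times\dots\times A_p$. For weights $w_j:A_j\to[0,\infty)$, define
$$\Gamma_{\mathbf X}(w_1,\dots,w_p)=\int_{\mathbb R^n}\max_{b\in A}\Big\{\prod_{j=1}^pw_j(b_j)\Big\}\,\phi_n(y-\mathbf Xb/\sigma)\,dy .$$
When $w_j=\pi_j$, this is the largest value of $P(\widehat\beta=\beta)$ over all estimators.

THEOREM 2.1. *For every design and all nonnegative weights,*
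$$\Gamma_{\mathbf X}(w_1,\dots,w_p)\le\prod_{j=1}^p\Gamma_j(w_j). \tag{4}$$
*Equality holds if the columns of $\mathbf X$ are orthogonal.*

Applying (4) to every subset of the columns gives control of the joint law of the errors.

THEOREM 2.2. *Suppose Assumption 2.1 holds. For every design, every estimator and all functions $v_j:A_j\to[0,1]$,*
$$\mathbb E\prod_{j=1}^p\{1-v_j(\beta_j)I_j\}\le\prod_{j=1}^p\{1-e_j(v_j)\}. \tag{5}$$
*If the columns are orthogonal, the coordinatewise Bayes rule attains equality. In particular, (2) holds, and for $0<\delta<1$,*
$$P\{H\le(1-\delta)\mu\}\le\exp(-\delta^2\mu/2). \tag{6}$$

Thus the errors of any estimator obey the lower Chernoff bound for independent trials. The passage from bounds on subsets to (6) follows Panconesi and Srinivasan (1997).

REMARK 2.1. The quantity $\Gamma_{\mathbf X}$ depends on the design only through $G=\mathbf X^T\mathbf X$. Theorem 4.1 below shows that it is nonincreasing along the Gram matrices $(1-t)\,\mathrm{diag}(G)+tG$, $0\le t\le1$.

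REMARK 2.2. The independence of the coefficients is needed. If exactly one coefficient equals one and the others vanish, a regular simplex is better than an orthogonal design, and Mulgund (2026) proved that it is optimal. A constraint of fixed sparsity therefore requires the additional argument behind Theorem 3.1.

## 3 Applications

We consider (i) support recovery with known sparsity; (ii) false positives and false negatives; (iii) integer least squares and simultaneous intervals. The first two use the following normalization.

ASSUMPTION 3.1. *The columns satisfy $\max_j\|X_j\|\le\sqrt n$.*

For a signal size $a>0$, put $\tau=a\sqrt n/\sigma$.

### 3.1 Application I: Exact support recovery

Let $1\le s\le p/2$. For $S\subseteq[p]$, let $P_S$ denote model (1) with $\beta_j=a\mathbf 1\{j\in S\}$. Define
$$P^*(\mathbf X)=\sup_{\widehat S}\min_{|S|=s}P_S(\widehat S=S).$$
The estimator may use $s$ and $a$. An upper bound on $P^*$ therefore applies also to every larger parameter class, such as one with unknown signs, magnitudes or sparsity. Let
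$$\Psi(\tau)=\inf_{x\in\mathbb R}\{s\Phi(x-\tau)+(p-s)\bar\Phi(x)\}.$$
This is the Hamming risk of the best threshold rule in the sequence model (Butucea et al. 2018). It is nonincreasing in $\tau$. For $\tau>0$, the infimum is attained at $x=\tau/2+\tau^{-1}\log(p/s-1)$, and $0<\Psi(\tau)<s$.

THEOREM 3.1. *Write $\Psi=\Psi(\tau)$.*

*(i) Every design that satisfies Assumption 3.1 has*
$$P^*(\mathbf X)\le22\,(1+\Psi)^{3/2}e^{-\Psi}. \tag{7}$$

*(ii) If $\mathbf X^T\mathbf X=nI$, then $P^*(\mathbf X)\ge\exp\{-\Psi/(1-\Psi/s)\}$.*

*(iii) Suppose $\|X_j\|=\sqrt n$ for all $j$, and let $\omega=\max_{j\ne k}|X_j^TX_k|/n$. If $2s\omega<1$, then $P^*(\mathbf X)\ge1-\Psi((1-2s\omega)\tau)$.*

Parts (i) and (ii) identify the exponent. When $\Psi\to\infty$ and $\Psi=o(s)$, the best recovery probability over all sample sizes and designs with a given $\tau$ is $\exp\{-(1+o(1))\Psi\}$. They also locate the phase transition.

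COROLLARY 3.1. *Let $s\to\infty$ with $s\le p/2$, and put $\tau^*=\sqrt{2\log(p-s)}+\sqrt{2\log s}$.*

*(i) If $\limsup\tau/\tau^*<1$, then $P^*(\mathbf X)\to0$ uniformly over all designs that satisfy Assumption 3.1.*

*(ii) If $\liminf\tau/\tau^*>1$, all columns have norm $\sqrt n$, and $s\omega\to0$, then $P^*(\mathbf X)\to1$.*

By Hoeffding's inequality, a matrix of independent random signs has $\omega\le\sqrt{6\log(p)/n}$ with probability at least $1-1/p$. Hence the threshold is attained as soon as $s^2\log p=o(n)$, which allows $p\gg n$.

REMARK 3.1. Take $s=\lfloor p^\vartheta\rfloor$ with $0<\vartheta<1$, and $\tau=\sqrt{2\varrho\log p}$ with $1-\vartheta<\varrho<(1+\sqrt\vartheta)^2$. Then $\Psi=p^{c+o(1)}$, where $c=1-(1-\vartheta+\varrho)^2/(4\varrho)>0$. By (7), every design has recovery probability at most $\exp(-p^{c+o(1)})$.

### 3.2 Application II: False positives and false negatives

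Let the $\beta_j$ be independent, equal to $a$ with probability $\eta\in(0,1)$ and to zero otherwise. For any procedure that tests the hypotheses $\beta_j=0$, let $V$ be the number of false positives and $U$ the number of false negatives. Under an orthogonal design with columns of norm $\sqrt n$, thresholding the standardized statistics at $x$ gives these counts the means
$$\mu_0(x)=p(1-\eta)\bar\Phi(x),\qquad \mu_1(x)=p\eta\,\Phi(x-\tau).$$
No procedure or design can substantially improve both counts, except with exponentially small probability.

PROPOSITION 3.1. *Under Assumption 3.1, for every procedure, every $x\in\mathbb R$ and $0<\delta<1$,*
$$P\{V\le(1-\delta)\mu_0(x),\ U\le(1-\delta)\mu_1(x)\}\le\exp\Big[-\frac{\delta^2}{2}\min\{\mu_0(x),\mu_1(x)\}\Big].$$

### 3.3 Application III: Integer least squares and simultaneous intervals

Suppose $\mathbf X$ has full column rank and $\beta\in\mathbb Z^p$. The integer least squares estimator minimizes $\|Y-\mathbf Xb\|$ over $b\in\mathbb Z^p$. Its success probability $P_{\rm ILS}$ does not depend on $\beta$. It is the Gaussian measure of the Voronoi cell of the lattice $\mathbf X\mathbb Z^p$. The standard upper bound replaces the cell by a ball of equal volume (Hassibi and Boyd 1998), and so uses only the determinant.

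Let $\lambda_1\le\dots\le\lambda_p$ be the successive minima of the lattice. That is, $\lambda_j$ is the smallest radius of a centered ball containing $j$ linearly independent lattice vectors.

PROPOSITION 3.2. *(i) We have*
$$P_{\rm ILS}\le\prod_{j=1}^p\Big\{2\Phi\Big(\frac{\lambda_j}{2\sigma}\Big)-1\Big\}. \tag{8}$$

*(ii) For a design of any rank, every estimator and all $h_1,\dots,h_p>0$,*
$$\inf_{\beta\in\mathbb R^p}P_\beta\big(|\widehat\beta_j-\beta_j|<h_j\text{ for all }j\big)\le\prod_{j=1}^p\{2\Phi(h_j\kappa_j)-1\}.$$

*Both bounds are attained when the columns are nonzero and orthogonal.*

Part (i) says that a Voronoi cell has no more Gaussian measure than the box whose sides are the successive minima. Letting $\sigma\to\infty$ recovers the bound $\det(\mathbf X^T\mathbf X)^{1/2}\le\prod_j\lambda_j$, the elementary half of Minkowski's second theorem for the Euclidean norm.

## 4 Generalization

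The proofs use only that the mean is a sum of separately parametrized components. Let $A_1,\dots,A_p$ be arbitrary finite sets and let $x_j:A_j\to\mathbb R^n$ be arbitrary maps. Consider
$$Y=\sum_{j=1}^px_j(\theta_j)+\xi,\qquad \xi\sim N_n(0,I),\quad \theta\in A=\prod_jA_j. \tag{9}$$
Let $\xi_1,\dots,\xi_p$ be further independent copies of $\xi$. For $0\le t\le1$, put
$$Z_t(\theta)=\sum_{j=1}^p\big\langle\sqrt t\,\xi+\sqrt{1-t}\,\xi_j,\ x_j(\theta_j)\big\rangle,$$
$$L_t(\theta)=\Big\{\prod_{j=1}^pw_j(\theta_j)\Big\}\exp\Big\{Z_t(\theta)-\tfrac12\operatorname{Var}Z_t(\theta)\Big\}.$$
At $t=1$, this is the weighted likelihood ratio of model (9) against pure noise. At $t=0$, it is the weighted likelihood ratio when each component is observed separately, with its own noise. Define
$$M_r(t)=\mathbb E\Big\{\sum_{\theta\in A}L_t(\theta)^r\Big\}^{1/r}\quad(0<r<\infty),\qquad M_\infty(t)=\mathbb E\max_{\theta\in A}L_t(\theta).$$

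THEOREM 4.1. *For all nonnegative weights, $M_r$ is nonincreasing on $[0,1]$ if $1\le r\le\infty$, and nondecreasing if $0<r\le1$.*

REMARK 4.1. The proof of Theorem 2.2 applies without change to model (9), with the $j$th oracle observing $x_j(\theta_j)+\xi$. In model (1), one may therefore partition the variables into groups, allow dependent coefficients within each group, and use one oracle per group. Grouping strongly correlated columns can improve (2) for a given design.

REMARK 4.2. Suppose $\theta$ has the product prior $\prod_j\pi_j$, and take $w_j=\pi_j$. For $r\ne1$, the quantity $\frac r{1-r}\log M_r(1)$ is Arimoto's conditional Rényi entropy $H_r(\theta\mid Y)$. Theorem 4.1 then reads
$$H_r(\theta\mid Y)\ge\sum_jH_r(\theta_j\mid x_j(\theta_j)+\xi).$$
For Shannon entropy this follows from the chain rule, which is not available at other orders.

## 5 Conclusion

Among designs with given column norms, an orthogonal design maximizes the probability of exact recovery under every finitely supported product prior. As a consequence, the orthogonal threshold for support recovery is a lower limit for all normalized designs.

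Three questions are not settled here. For fixed $s>1$, we determine the threshold and the exponent near it, but not the exactly optimal design. When $n$ is too small for nearly orthogonal columns to exist, our bounds remain valid but need not be attained. Finally, the interpolation uses Gaussian errors, and we do not know an analogue for generalized linear models.

## Appendix: Technical details

We begin with two lemmas in the setting of Section 4. Labels of weight zero do not contribute to $M_r$, so we delete them and assume that all weights are positive. If some $w_j$ vanishes identically, then $M_r=0$ and there is nothing to prove. For $\theta,\theta'\in A$, put
$$m_j=x_j(\theta_j)-x_j(\theta_j'),\qquad D(\theta,\theta')=\sum_{j\ne k}\langle m_j,m_k\rangle,$$
where the sum is over ordered pairs. The covariance of $Z_t$ is
$$C_t(\theta,\theta')=\sum_j\langle x_j(\theta_j),x_j(\theta'_j)\rangle+tB(\theta,\theta'),\qquad B(\theta,\theta')=\sum_{j\ne k}\langle x_j(\theta_j),x_k(\theta_k')\rangle .$$
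The kernel $B$ is symmetric, and
$$D(\theta,\theta')=B(\theta,\theta)+B(\theta',\theta')-2B(\theta,\theta'). \tag{10}$$

LEMMA A.1. *Let $0<r<\infty$, $F_t=\{\sum_\theta L_t(\theta)^r\}^{1/r}$ and $g_t(\theta)=L_t(\theta)^r/F_t^r$. Then $M_r$ is continuous on $[0,1]$, and for $0<t<1$,*
$$M_r'(t)=\frac{r-1}{4}\,\mathbb E\Big[F_t\sum_{\theta,\theta'}g_t(\theta)g_t(\theta')D(\theta,\theta')\Big].$$

*Proof of Lemma A.1.* For $u\in\mathbb R^A$, let $f(u)=(\sum_\theta e^{ru_\theta})^{1/r}$ and $g_\theta=e^{ru_\theta}/f(u)^r$. Direct differentiation gives
$$\partial_\theta f=fg_\theta,\qquad \partial_\theta\partial_{\theta'}f=f\big[rg_\theta\mathbf 1\{\theta=\theta'\}-(r-1)g_\theta g_{\theta'}\big].$$
These functions grow at most exponentially. This justifies the continuity claim, differentiation under the expectation, and Gaussian integration by parts.

We have $F_t=f(u)$ with $u_\theta=\log L_t(\theta)$. The vector $u$ is Gaussian. The derivative of its mean is $-B(\theta,\theta)/2$, and the derivative of its covariance is $B(\theta,\theta')$. Integration by parts in $\xi,\xi_1,\dots,\xi_p$ yields
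$$M_r'(t)=-\frac12\sum_\theta B(\theta,\theta)\,\mathbb E\,\partial_\theta f+\frac12\sum_{\theta,\theta'}B(\theta,\theta')\,\mathbb E\,\partial_\theta\partial_{\theta'}f .$$
Substituting the derivatives of $f$, we get
$$M_r'(t)=\frac{r-1}2\,\mathbb E\Big[F_t\Big\{\sum_\theta g_t(\theta)B(\theta,\theta)-\sum_{\theta,\theta'}g_t(\theta)g_t(\theta')B(\theta,\theta')\Big\}\Big].$$
The result follows from (10) and $\sum_\theta g_t(\theta)=1$. ◇

LEMMA A.2. *For $r>0$, $0\le t\le1$ and every realization of $\xi,\xi_1,\dots,\xi_p$,*
$$\sum_{\theta,\theta'}L_t(\theta)^rL_t(\theta')^rD(\theta,\theta')\le0 .$$

*Proof of Lemma A.2.* For $\zeta\in\{-1,1\}^p$, let $T_\zeta$ be the bijection of $A\times A$ that exchanges $\theta_j$ and $\theta_j'$ for each $j$ with $\zeta_j=-1$. It replaces $m_j$ by $\zeta_jm_j$. Therefore
$$\sum_\zeta D(T_\zeta(\theta,\theta'))=\sum_{j\ne k}\langle m_j,m_k\rangle\sum_\zeta\zeta_j\zeta_k=0. \tag{11}$$
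Both $\prod_jw_j(\theta_j)w_j(\theta_j')$ and $Z_t(\theta)+Z_t(\theta')$ are invariant under $T_\zeta$. With $y_j=x_j(\theta_j)+x_j(\theta_j')$, we also have
$$C_t(\theta,\theta)+C_t(\theta',\theta')=\sum_j\big\{\|x_j(\theta_j)\|^2+\|x_j(\theta_j')\|^2\big\}+\frac t2\sum_{j\ne k}\langle y_j,y_k\rangle+\frac t2D(\theta,\theta').$$
The first two terms on the right are invariant as well. Hence
$$L_t(\theta)^rL_t(\theta')^r=K(\theta,\theta')\,e^{-rtD(\theta,\theta')/4},$$
where $K>0$ and $K\circ T_\zeta=K$ for every $\zeta$. For all real $d$ and $c\ge0$, we have $de^{-cd}\le d$. The sum in the lemma is thus at most
$$\sum_{\theta,\theta'}K(\theta,\theta')D(\theta,\theta')=2^{-p}\sum_{\theta,\theta'}K(\theta,\theta')\sum_\zeta D(T_\zeta(\theta,\theta')),$$
which is zero by (11). ◇

*Proof of Theorem 4.1.* For finite $r$, Lemma A.2 shows that the expectation in Lemma A.1 is nonpositive, which gives both claims. The case $r=\infty$ follows by letting $r\to\infty$ in $M_\infty\le M_r\le|A|^{1/r}M_\infty$. ◇

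*Proof of Theorem 2.1.* Take $x_j(b)=X_jb/\sigma$. Since $\phi_n(y-x)=\phi_n(y)\exp(\langle y,x\rangle-\|x\|^2/2)$, we have $M_\infty(1)=\Gamma_{\mathbf X}(w_1,\dots,w_p)$. At $t=0$, the maximum factors into $p$ independent maxima, so $M_\infty(0)=\prod_j\Gamma_j(w_j)$. Theorem 4.1 gives (4). For orthogonal columns, $B=0$ and the law of $L_t$ does not depend on $t$. ◇

*Proof of Theorem 2.2.* Write $1-v_jI_j=(1-v_j)+v_j(1-I_j)$ and expand the product. The left side of (5) becomes
$$\sum_{J\subseteq[p]}\mathbb E\Big[\prod_{j\notin J}\{1-v_j(\beta_j)\}\prod_{j\in J}v_j(\beta_j)\ \mathbf 1\{\widehat\beta_J=\beta_J\}\Big].$$
Fix $J$, and condition on $\beta_{J^c}$ and on any randomization used by the estimator. Then $\widehat\beta_J$ is a function $d(y)$ of $y=(\mathbf X_J\beta_J+\epsilon)/\sigma$, and $\beta_J$ keeps its product law. The conditional expectation of $\prod_{j\in J}v_j(\beta_j)\mathbf 1\{\widehat\beta_J=\beta_J\}$ equals
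$$\int\sum_{b}\mathbf 1\{d(y)=b\}\prod_{j\in J}v_j(b_j)\pi_j(b_j)\ \phi_n(y-\mathbf X_Jb/\sigma)\,dy .$$
For each $y$, at most one term of the sum is nonzero. By Theorem 2.1, the integral is therefore at most $\prod_{j\in J}\Gamma_j(v_j\pi_j)$. Taking expectations and summing over $J$ gives the bound
$$\prod_j\{1-\mathbb Ev_j(\beta_j)+\Gamma_j(v_j\pi_j)\}=\prod_j\{1-e_j(v_j)\}.$$
If the columns are orthogonal, the pairs $(\beta_j,X_j^TY)$ are independent, and $X_j^TY$ is the sufficient statistic of the $j$th oracle. The coordinatewise Bayes rule then attains equality.

The choice $v_j=1$ gives (2). The choice $v_j=\delta$ gives $\mathbb E(1-\delta)^H\le e^{-\delta\mu}$, because $e_j(\delta)=\delta e_j$. Markov's inequality and
$$\delta+(1-\delta)\log(1-\delta)\ge\delta^2/2 \tag{12}$$
now yield (6). ◇

*Proof of Theorem 3.1.* For part (i), put
$$\eta=s/p,\qquad \delta=1/(1+\Psi),\qquad N=\lfloor(1-\delta)p\rfloor .$$
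For $0\le k\le N$, let $\rho_k$ be the largest probability of identifying a uniformly distributed $k$-element set $R\subseteq[N]$ from $a\sum_{j\in R}X_j+\epsilon$. Let $b_M(k)$ be the Binomial$(M,\eta)$ probability mass function.

*Step 1: reduction to a binomial support size.* Take $S$ uniformly among the sets of size $s$, and reveal $S\setminus[N]$ to the estimator. Given this information, $S\cap[N]$ is uniform among the subsets of $[N]$ of a known size. Hence
$$P^*(\mathbf X)\le\sum_kP(|S\cap[N]|=k)\,\rho_k=\sum_k\frac{b_{p-N}(s-k)}{b_p(s)}\,b_N(k)\rho_k .$$
The standard lower bound for binomial coefficients (Ash 1965, Lemma 4.7.1) states that $b_p(s)\ge\{8p\eta(1-\eta)\}^{-1/2}$ when $0<s=\eta p<p$. For $|u|\le\pi$,
$$|1-\eta+\eta e^{iu}|^M=\{1-4\eta(1-\eta)\sin^2(u/2)\}^{M/2}\le e^{-2M\eta(1-\eta)u^2/\pi^2}.$$
Fourier inversion then gives $\max_kb_M(k)\le[\pi/\{8M\eta(1-\eta)\}]^{1/2}$. Since $p-N\ge\delta p$, we obtain
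$$P^*(\mathbf X)\le\sqrt{\pi/\delta}\ \sum_kb_N(k)\rho_k. \tag{13}$$

*Step 2: measuring the support size.* Let each $j\in[N]$ belong to $R$ independently with probability $\eta$. Choose $\gamma>0$ so that $2\Phi(\gamma/2)-1=\delta$. Append to the first $N$ columns of $\mathbf X$ one row whose entries all equal $\gamma\sigma/a$. The new observation is $\sigma(\gamma|R|+\xi_0)$, where $\xi_0$ is an independent standard normal variable.

Divide this observation by $\gamma\sigma$ and round to the nearest integer. The result equals $|R|$ on the event $|\xi_0|<\gamma/2$. This event has probability $\delta$ and is independent of $(R,\epsilon)$. Now apply the optimal rule for the rounded size to the original $n$ observations. This procedure recovers $R$ with probability at least $\delta\sum_kb_N(k)\rho_k$. By (2) for the augmented design,
$$\delta\sum_kb_N(k)\rho_k\le\exp\Big(-\sum_{j=1}^N\widetilde e_j\Big), \tag{14}$$
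where $\widetilde e_j$ is the oracle error in that design.

*Step 3: the oracle errors.* Put $\tau_j=a\kappa_j\le\tau$. For nonnegative numbers, $\min(uv,u'v')\ge\min(u,u')\min(v,v')$. Also $\int\min\{\phi(y-\gamma),\phi(y)\}dy=1-\delta$. Therefore
$$\begin{aligned}\widetilde e_j&=\iint\min\{\eta\phi(x-\tau_j)\phi(y-\gamma),\ (1-\eta)\phi(x)\phi(y)\}\,dx\,dy\\&\ge(1-\delta)\int\min\{\eta\phi(x-\tau_j),\ (1-\eta)\phi(x)\}\,dx=(1-\delta)\frac{\Psi(\tau_j)}p\ge(1-\delta)\frac\Psi p .\end{aligned}$$
Using $N\ge(1-\delta)p-1$, $\Psi\le p/2$ and $\delta\Psi\le1$, we find
$$\sum_{j=1}^N\widetilde e_j\ge(1-\delta)^2\Psi-\tfrac12\ge\Psi-\tfrac52 .$$
Combining this with (13) and (14) gives $P^*(\mathbf X)\le\sqrt\pi\,e^{5/2}\delta^{-3/2}e^{-\Psi}$. Since $\sqrt\pi\,e^{5/2}<22$, this proves (7).

For part (ii), select $j$ when $W_j=X_j^TY/(\sigma\sqrt n)$ exceeds the minimizer $x$ in the definition of $\Psi$. The $W_j$ are independent, so the success probability is $(1-\alpha_1)^s(1-\alpha_0)^{p-s}$, where $\alpha_1=\Phi(x-\tau)$ and $\alpha_0=\bar\Phi(x)$. We have $s\alpha_1+(p-s)\alpha_0=\Psi$ and $\max(\alpha_0,\alpha_1)\le\Psi/s$. The claim follows from $\log(1-\alpha)\ge-\alpha/(1-\alpha)$.

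For part (iii), each $W_j$ has unit variance. Its mean is at least $\tau(1-s\omega)$ if $j\in S$, and at most $\tau s\omega$ otherwise. Use the threshold $x+\tau s\omega$, where $x$ is the minimizer for $\Psi((1-2s\omega)\tau)$, and apply the union bound. ◇

*Proof of Corollary 3.1.* For (i), fix $c\in(0,1)$ such that eventually $\tau\le c\tau^*$. Every $x$ satisfies either $x\le c\sqrt{2\log(p-s)}$ or $\tau-x\le c\sqrt{2\log s}$. Thus
$$\Psi\ge\min\Big\{(p-s)\bar\Phi\big(c\sqrt{2\log(p-s)}\big),\ s\bar\Phi\big(c\sqrt{2\log s}\big)\Big\}\to\infty,$$
and (7) applies.

For (ii), eventually $(1-2s\omega)\tau\ge\tau^*$. Taking $x=\sqrt{2\log(p-s)}$ and using $\bar\Phi(u)\le\phi(u)/u$ shows that $\Psi(\tau^*)\to0$. The claim follows from Theorem 3.1(iii). ◇

*Proof of Proposition 3.1.* Regard the procedure as an estimator with values in $\{0,a\}^p$, and abbreviate $\mu_i=\mu_i(x)$. Choose $c_0,c_1>0$ such that
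$$c_1\eta\,\phi(x-\tau)=c_0(1-\eta)\phi(x),\qquad \max(c_0,c_1)=\delta .$$
Set $v(0)=c_0$ and $v(a)=c_1$. With $\tau_j=a\kappa_j\le\tau$, the Neyman–Pearson lemma gives
$$e_j(v)=\inf_y\{c_0(1-\eta)\bar\Phi(y)+c_1\eta\,\Phi(y-\tau_j)\}\ge(c_0\mu_0+c_1\mu_1)/p .$$
Here we used that the infimum is nonincreasing in $\tau_j$, and is attained at $y=x$ when $\tau_j=\tau$. By (5),
$$\mathbb E(1-c_0)^V(1-c_1)^U\le e^{-c_0\mu_0-c_1\mu_1}.$$
Markov's inequality bounds the probability in the proposition by $\exp\{\mu_0\ell(c_0)+\mu_1\ell(c_1)\}$, where $\ell(c)=-c-(1-\delta)\log(1-c)$. The function $\ell$ decreases on $[0,\delta]$, with $\ell(0)=0$, and $\ell(\delta)\le-\delta^2/2$ by (12). One of $c_0,c_1$ equals $\delta$, which completes the proof. ◇

*Proof of Proposition 3.2.* Suppose a normal mean is uniform on $M\ge2$ equally spaced points, with spacing $d$ standard deviations. The best probability of identifying it is $\psi+(1-\psi)/M$, where $\psi=2\Phi(d/2)-1$.

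For (i), choose linearly independent lattice vectors of lengths $\lambda_1,\dots,\lambda_p$, and use them as the columns of a new design. They generate a sublattice, whose Voronoi cell contains that of the original lattice. Integer least squares for the new design therefore succeeds with probability at least $P_{\rm ILS}$ at every integer parameter. Apply (2) with the uniform prior on $\{1,\dots,M\}^p$, and let $M\to\infty$.

For (ii), let the $\beta_j$ be independent and uniform on $\{2h_j,4h_j,\dots,2Mh_j\}$. On the event in the statement, rounding $\widehat\beta$ to this grid recovers $\beta$. Apply (2) and let $M\to\infty$.

For nonzero orthogonal columns, the coordinates of the ordinary least squares estimator are independent $N(\beta_j,\kappa_j^{-2})$ variables. This gives equality in (ii). It also gives equality in (i), because integer least squares then rounds each coordinate and the successive minima are the ordered column norms. ◇
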